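# Identification and Nonparametric Tests for Individual Treatment Effects with Duration Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conventional experiment reveals the distribution of each potential outcome, but not the distribution of their difference. This article shows that, for durations, randomizing treatment within the spell identifies the joint distribution of both potential outcomes from one spell per person. The model requires treatment to act without anticipation or carryover, on shocks common to both treatment states. It allows arbitrary individual hazards and thresholds and effects of either sign, and it leaves the joint distribution unrestricted. One randomized switch yields an exact test of the sharp null that is consistent against every alternative in the model. When exit opportunities persist, we find the exact number of switches needed for identification. We then obtain unbiased estimators of smooth functions of the individual effect, tests based on Kaplan–Meier integrals, and the minimax rate $n^{-1/3}$ for the distribution of individual effects.

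***Keywords:*** Causal inference; crossover design; duration data; joint distribution of potential outcomes; Kaplan–Meier

## 1 Introduction

A policy maker who asks whether treatment effects are heterogeneous usually wants to know how many people gain, how many lose, and by how much. Sant'Anna (2021) gives omnibus tests for heterogeneity in censored durations across subpopulations defined by covariates; see also Osom et al. (2026). Such tests cannot see variation within those subpopulations. Suppose that treatment raises the exit rate from 1 to 2 for half of each subpopulation and lowers it from 2 to 1 for the other half. Every conditional distribution treatment effect is then zero, although everyone's risk has changed. The missing object is the joint distribution of the potential outcomes, which a two-arm experiment does not identify (Robins and Greenland, 1989; Heckman et al., 1997).

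In this article we show that, for durations, a different experiment does identify it. The experimenter randomizes when, within the spell, treatment is on and off. We obtain four main results.

1. The joint distribution is point identified without rank invariance, monotonicity, proportional hazards or covariates (Theorem 1).
2. Nobody is affected if and only if all schedules with one switch produce the same duration distribution. Fisher's sharp null therefore has an exact omnibus test (Theorems 2 and 4).
3. If the first exit opportunity lasts for a time $\ell$ and follow-up has length $\tau$, then $\lceil\tau/\ell\rceil$ switches are necessary and sufficient for identification. For monotone effects, one switch suffices (Theorem 3).
4. In these two designs, every closed hypothesis about the joint distribution has a consistent test. The distribution of individual effects is estimable at rate $n^{-1/3}$, and no design does better (Theorems 5 and 6).

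The argument has three components. First, someone who survives a period of alternating treatment would have survived any lasting threat in either state. Alternation thus selects on both potential outcomes, and the rest of the spell reveals one of them. Second, for instantaneous risks, varying the fraction of time under treatment traces out a Laplace transform of individual hazard differences. Third, survivors of one state are disproportionately vulnerable to the other, so switching raises exits on average unless nobody is affected.

The closest papers are Abbring and van den Berg (2003), Heckman and Navarro (2007), and Vikström et al. (2018). The first allows endogenous timing, which we do not, but uses mixed proportional hazards. The second recovers joint distributions through a factor structure and regressors with large support. The third avoids such structure and obtains bounds on effects on transitions. Other approaches impose rank preservation (Robins and Tsiatis, 1991), require invariance across several experiments (Wu and Mao, 2025), or bound the joint distribution from its marginals (Fan and Park, 2010; Nutz and Wang, 2022; Côté and Wang, 2026). To our knowledge, none of the four results above is available in this literature.

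Several ingredients are borrowed. Laplace transforms and time-varying regressors identify frailty models in Elbers and Ridder (1982) and Brinch (2007). Recovering a joint distribution from a minimum is the theme of Heckman and Honoré (1989). Rapid switching is the chattering device of control theory (Warga, 1972), and Nason and Follmann (2010) study crossover trials with absorbing outcomes. Our use of integrated moments and Kaplan–Meier weights follows Stute (1993) and Sant'Anna (2021).

Section 2 presents the identification results and the test statistics, Section 3 the asymptotic theory, and Section 4 extensions to carryover and noncompliance. Section 5 concludes. Proofs are in Appendix B.

**Notation.** We write $x_+=\max(x,0)$, $\|\cdot\|$ for the supremum norm and $\Rightarrow$ for weak convergence. The empirical and population means of $f$ are $P_nf$ and $Pf$. The constant $c$ may change between occurrences.

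## 2 Identifying individual treatment effects from single spells

### 2.1 Statistical Framework

Individuals are followed on $(0,\tau]$, and a spell still in progress at $\tau$ is given the value $\tau$. A *schedule* is a left-continuous function $w:(0,\tau]\to\{0,1\}$ with finitely many jumps, called *switches*. The individual is treated at time $v$ when $w(v)=1$. Let $Y(w)$ be the potential duration under $w$, and let $Y(0)$ and $Y(1)$ correspond to the constant schedules. Put
$$\Delta=Y(1)-Y(0),\qquad M=\min\{Y(0),Y(1)\}.$$
Pre-treatment covariates, if there are any, are denoted by $\mathbf X\in\mathbb R^d$.

**Assumption 2.1.** There are random compact sets $\Gamma_0,\Gamma_1\subset(0,\tau]$, both containing $\tau$, such that for every schedule
$$Y(w)=\inf\{v:v\in\Gamma_{w(v)}\}.$$

The set $\Gamma_t$ collects the times at which the spell would end in treatment state $t$, so $Y(t)=\min\Gamma_t$. The assumption rules out anticipation and carryover, because only the current state matters.

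**Assumption 2.2.** Each individual has a type $V$, with arbitrary distribution on an arbitrary space. The type measurably determines $\mathbf X$, compact sets $K_0,K_1\subset(0,\tau]$ containing $\tau$, and nonnegative integrable functions $\lambda_0,\lambda_1$ on $(0,\tau)$. Shocks $(v,u)$ form a unit-rate Poisson process on $(0,\tau)\times(0,\infty)$, independent of $V$. With $\kappa_t=\min K_t$,

(i) $\Gamma_t=K_t\cup\{v:\text{some shock }(v,u)\text{ has }u\le\lambda_t(v)\}$;

(ii) if $\kappa_t<\kappa_{1-t}$, then $\kappa_t$ is not an isolated point of $K_t$.

This combines the two standard mechanisms for ending a spell. The set $K_t$ describes threshold crossing. Condition (ii) holds whenever $K_t$ is the closure of the times at which a right-continuous latent process lies in an open stopping region, with $\tau$ added. An example is the hitting-time model of Abbring (2012) when treatment moves the threshold.

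The functions $\lambda_t$ are individual hazards, and they may cross arbitrarily often. In nonstationary job search (van den Berg, 1990), the shocks are offers, $u$ ranks their wages from the top, and treatment moves the reservation wage.

Assumptions 2.1–2.2 do not restrict the law of $(Y(0),Y(1))$, since every law on $(0,\tau]^2$ arises from $K_t=[Y(t),\tau]$ and $\lambda_t=0$. They do restrict how treatment works. They exclude treatments whose effects accumulate, and they require the same shocks in both states. Forward-looking individuals must regard the current state as permanent, which is more credible with one unannounced switch than with many.

### 2.2 Characterization of the joint distribution and of the sharp null

Random assignment of a schedule $w$ identifies the law of $(Y(w),\mathbf X)$. This remains true under independent censoring that leaves a positive probability of complete follow-up.

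**Theorem 1.** *Under Assumptions 2.1–2.2, the laws of $(Y(w),\mathbf X)$, as $w$ ranges over schedules with switches at rational multiples of $\tau$, determine the law of $(Y(0),Y(1),\mathbf X)$.*

These schedules are countable, so one experiment can give each of them positive probability. That experiment identifies the distribution of $\Delta$, including the fractions helped and harmed.

**Remark 1.** Condition (ii) cannot be dropped. Set $\lambda_t=0$ and let each $K_t\setminus\{\tau\}$ be a unit-rate Poisson sample on $(0,\tau)$. Whether the two samples are identical or independent, every schedule produces a standard exponential duration truncated at $\tau$. The same example shows that the common-shock requirement cannot be verified from data.

Far fewer switches are needed to learn whether anyone is affected. Let $w_{s,t}$ equal $1-t$ on $(0,s]$ and $t$ afterwards.

**Theorem 2.** *Under Assumptions 2.1–2.2, $Y(0)=Y(1)$ a.s. if and only if $Y(w_{s,t})$ has one and the same distribution for both values of $t$ and almost every $s\in(0,\tau)$.*

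Individual effects can therefore cancel in a two-arm experiment, but not in a crossover with a random switching time.

The proof of Theorem 1 inverts a Laplace transform. For estimation we replace Assumption 2.2 by either of two conditions that give an explicit formula.

**Assumption 2.3.** One of the following holds almost surely.

(a) *Persistence.* For a known $\ell>0$, $Y(t)<Y(1-t)$ implies $[Y(t),Y(t)+\ell]\cap(0,\tau]\subset\Gamma_t$.

(b) *Monotonicity.* $Y(1)\ge Y(0)$.

For $0\le s<\tau$, let the schedule $a_{s,t}$ equal $t$ on $(s,\tau]$. In case (a), it alternates on $(0,s]$ in blocks of length $\ell$ counted backwards from $s$, with state $1-t$ on the last block. In case (b), it equals zero on $(0,s]$, so that $a_{s,1}$ is a waiting list. The case $Y(1)\le Y(0)$ follows by relabeling the states.

**Theorem 3.** *Let Assumption 2.1 hold.*

1. *Under Assumption 2.3, $Y(a_{s,t})>s$ if and only if $M>s$, and in that case $Y(a_{s,t})=Y(t)$. Hence, for $0\le s\le y<\tau$,*
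$$\mathbb P\big(Y(1-t)>s,\ Y(t)>y,\ \mathbf X\le\mathbf x\big)=\mathbb P\big(Y(a_{s,t})>y,\ \mathbf X\le\mathbf x\big).\tag{2.1}$$
*The joint law is thus identified with at most $\lceil\tau/\ell\rceil$ switches in case (a), and at most one in case (b).*

2. *For every $\ell>0$, there are two populations satisfying Assumption 2.3(a) that have different values of $\mathbb P(\Delta=0)$, but the same law of $Y(w)$ for every schedule with fewer than $\lceil\tau/\ell\rceil$ switches.*

The assumptions behind (2.1) are refutable, since its right-hand sides must fit together into a joint distribution.

### 2.3 Test statistics

The experimenter draws a time $S\in[0,\tau)$ and a final state $T$ for each individual. Write $p_t=\mathbb P(S=0,T=t)$, and let $g_t(s)$ be the density of $(S,T)$ at $(s,t)$ for $s>0$. Let $Y$ be the realized duration and $C$ a censoring time. We observe $n$ copies of $(Q,\delta,S,T,\mathbf X)$, where $Q=\min(Y,C)$ and $\delta=1\{Y\le C\}$. The conditions on design and censoring are in Assumption A.1.

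To test $H_0^{sharp}:Y(0)=Y(1)$ a.s., assign $w_{S,T}$ and compute
$$KS_n^{sharp}=\sup_{s,t,y}\Big|\frac1{\sqrt n}\sum_{i=1}^n\big(1\{S_i\le s,T_i=t\}-\mathbb P(S\le s,T=t)\big)1\{Q_i>y\}\Big|.$$
Let $c_n^{sharp}$ be its $(1-\alpha)$-quantile when the $(S_i,T_i)$ are redrawn from the design with the $Q_i$ held fixed.

For all other purposes, assign $a_{S,T}$. For a Lipschitz function $f$ with $f(0)=0$, and with $\sigma=2T-1$, define
$$\xi_f=\frac{1\{S=0\}\,f(\sigma Y)}{p_T}-\frac{1\{0<S<Y\}\,\sigma f'(\sigma(Y-S))}{g_T(S)}.$$

**Corollary 1.** *Under Assumptions 2.1, 2.3 and A.1(i), $\mathbb E[\xi_f\mid\Gamma_0,\Gamma_1,\mathbf X]=f(\Delta)$.*

The expectation is over the randomization alone. For example, one spell gives an unbiased estimator of that person's squared treatment effect.

Let $\pi_0$ be the true law of $(Y(0),Y(1),\mathbf X)$. Consider $H_0:\pi_0\in\mathcal H$, where $\mathcal H$ is a weakly closed set of laws on $(0,\tau]^2\times\mathbb R^d$. Examples are rank invariance, $\Delta\ge0$ a.s., and independence of $\Delta$ and $\mathbf X$. Define the integrated moments
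$$I_\pi(t,z,y,\mathbf x)=\mathbb E_\pi\big[\min(M,z)\,1\{Y(t)\le y,\ \mathbf X\le\mathbf x\}\big],$$
for $t\in\{0,1\}$, $z,y\in[0,\tau]$ and $\mathbf x\in(-\infty,\infty]^d$.

Let $\hat G$ be the Kaplan–Meier estimator of $G(y)=\mathbb P(Y>y)$, and put $\hat H(y)=P_n1\{Q\ge y\}$ and $\hat\omega(y)=\hat G(y-)/\hat H(y)$. The Kaplan–Meier weights are $W_i=\delta_i\hat\omega(Q_i)/n$. We use
$$\hat I_n(t,z,y,\mathbf x)=\sum_{i=1}^nW_i\frac{1\{T_i=t,\ 0<S_i\le z,\ S_i<Q_i\le y,\ \mathbf X_i\le\mathbf x\}}{g_t(S_i)},\tag{2.2}$$
$$KS_n=\sqrt n\inf_{\pi\in\mathcal H}\|\hat I_n-I_\pi\|.$$
Let $c_n^*$ be the $(1-\alpha)$-quantile of $\sqrt n\|\hat I_n^*-\hat I_n\|$ under the nonparametric bootstrap. We reject when $KS_n>c_n^*+\eta$, where $\eta>0$ is an arbitrarily small constant, as in Andrews and Shi (2013).

## 3 Asymptotic Theory

### 3.1 Size and power

**Theorem 4.** *Under Assumptions 2.1, 2.2 and A.1, $\mathbb P(KS_n^{sharp}>c_n^{sharp})$ is at most $\alpha$ for every $n$ if $H_0^{sharp}$ holds, and tends to one otherwise.*

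In particular, this test is consistent against the example in the Introduction.

**Theorem 5.** *Under Assumptions 2.1, 2.3 and A.1, $\sqrt n(\hat I_n-I_{\pi_0})\Rightarrow Z$, a tight centered Gaussian process. Moreover:*

1. *If $\pi_0\in\mathcal H$, then $\limsup_n\mathbb P(KS_n>c_n^*+\eta)\le\alpha$.*
2. *If $\pi_0\notin\mathcal H$, the rejection probability tends to one.*
3. *It also tends to one along any sequence of laws $\pi_n$ with $\sqrt n\inf_{\pi\in\mathcal H}\|I_{\pi_n}-I_\pi\|\to\infty$, provided the assumptions hold with a common $\varepsilon$.*

### 3.2 The optimal rate for the distribution of individual effects

Let $F_\Delta$ be the distribution function of $\Delta$. Set $b=n^{-1/3}$, $r(v)=\min(v_+/b,1)$ and $f_u(v)=r(v-u)-r(-u)$. Define $\hat F_\Delta(u)$ by truncating
$$1-r(-u)-\sum_{i=1}^nW_i\,\xi_{f_u,i}$$
to $[0,1]$. This is computable because $Y_i=Q_i$ whenever $W_i\ne0$.

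**Theorem 6.**

1. *Under Assumptions 2.1, 2.3 and A.1, $\mathbb E\int_{-\tau}^\tau|\hat F_\Delta-F_\Delta|\,du\le c\,n^{-1/3}$, where $c$ depends only on $\tau$ and $\varepsilon$.*
2. *Take any estimator based on $n$ uncensored spells, with schedules that may have any number of switches and may depend on earlier observations. Its risk is at least $c'n^{-1/3}$ for some population satisfying Assumptions 2.1, 2.2, 2.3(a) and 2.3(b), with $\mathbb P(M=\tau)=1/2$. Here $c'>0$ depends only on $\tau$.*

No smoothness is assumed. The exponent is the one familiar from current status data (Groeneboom and Wellner, 1992). The reason is that a spell lasting beyond $S$ reveals one potential outcome exactly, but only that the other exceeds $S$.

## 4 Some extensions of the basic setup

### 4.1 Carryover of bounded length

Suppose that treatment takes up to $L$ time units to take hold or wear off. Replace Assumption 2.1 by $Y(w)=\inf\Gamma(w)$, where

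- $\tau\in\Gamma(w)\subset\Gamma_0\cup\Gamma_1$; and
- if $w=t$ on $(v-L,v]\cap(0,\tau]$, then $v\in\Gamma(w)$ exactly when $v\in\Gamma_t$.

Behavior just after a switch is otherwise arbitrary and may differ across individuals.

**Theorem 7.** *Suppose also that $[Y(t),Y(t)+2L]\cap(0,\tau]\subset\Gamma_t$ for both $t$, and let $a_{s,t}$ alternate in blocks of length $L$. For $s+L\le y<\tau$,*
$$\mathbb P(Y(1-t)>s+L,\,Y(t)>y)\le\mathbb P(Y(a_{s,t})>y)\le\mathbb P(Y(1-t)>s,\,Y(t)>y).$$
*Consequently, for $L\le u<\tau$,*
$$\mathbb E(\Delta-u)_+\le\int_0^{\tau-u}\big[\mathbb P(Y(1)>s+u)-\mathbb P(Y(a_{s,1})>s+u)\big]ds\le\mathbb E(\Delta-u+L)_+,$$
*and the same holds for $-\Delta$ with the states exchanged.*

Carryover of this kind blurs the time axis by at most $L$.

### 4.2 The local treatment effect setup

Suppose the schedule governs only the offer of treatment. As in Imbens and Angrist (1994), let each individual be a complier, a never-taker or an always-taker, and let this status be a fixed part of the type. Non-compliers have the same exit set under both offers, so the offer inherits whichever of Assumptions 2.1–2.3 the treatment satisfies.

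The effect of the offer is $\Delta^{o}=\Delta\,1\{\text{complier}\}$. Theorem 1 or 3 identifies its law. The complier share $q$, assumed positive, is identified from initial take-up. For Borel sets $B$ not containing zero,
$$\mathbb P(\Delta\in B\mid\text{complier})=\mathbb P(\Delta^o\in B)/q.$$
This identifies the distribution of individual effects among compliers.

## 5 Conclusion and Suggestions for further Work

For treatments that act only while they are in force, randomization within the spell identifies the distribution of individual effects and permits omnibus tests about it. The results need this variation, so they do not apply to data from an ordinary two-arm trial.

Two questions remain open. We have no estimation rate for the full model of Theorem 1, in which instantaneous risks may be affected in both directions. We have also taken the assignment mechanism to be known. Observational timing, as in Sianesi (2004), would require estimating it.

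## Appendix A: Technical Assumptions

**Assumption A.1.** The observations are iid and, for some $\varepsilon>0$:

(i) $(S,T)$ is independent of $(\Gamma_0,\Gamma_1,\mathbf X)$. Its law is known, with $p_t\ge\varepsilon$ and $g_t(s)\ge\varepsilon$ for $t\in\{0,1\}$ and $0<s<\tau$.

(ii) $C$ is independent of $(\Gamma_0,\Gamma_1,\mathbf X,S,T)$, and $\mathbb P(Q=\tau)\ge\varepsilon$.

The last condition says that some spells are observed to last through follow-up.

## Appendix B: Proofs

Because the $\Gamma_t$ are closed, the following holds whenever $y<\tau$ is not a switch: $Y(w)>y$ if and only if no $v\le y$ belongs to $\Gamma_{w(v)}$. Write $\Lambda_t(v)=\int_0^v\lambda_t$.

### Proof of Theorem 1

We omit $\mathbf X$. To include it, insert $1\{\mathbf X\le\mathbf x\}$ in each expectation.

Fix $0<s<y<\tau$ with $s/\tau$ rational. Divide $(0,s]$ into $2^k$ equal intervals $E_j$, closed on the right, and fix $q\in(0,1)^{2^k}$. Put
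$$\beta_j=\int_{E_j}(\lambda_0-\lambda_1),\qquad \zeta=1\{\kappa_0>s,\ \kappa_1>y\}\,e^{-\Lambda_1(y)}.$$

For $m>k$, draw a schedule $w_m$ independently of the individual, as follows. Set $w_m=1$ after $s$, and divide $(0,s]$ into $2^m$ equal cells. Give the last cell state 0. Independently give every other cell in $E_j$ state 0 with probability $q_j$, and state 1 otherwise. The probability $\mathbb P(Y(w_m)>y)$ is a finite average of identified quantities. The Poisson property gives
$$\mathbb P(Y(w_m)>y\mid V,w_m)=1\{B_m\}\exp\Big(-\Lambda_1(y)-\int_0^s(1-w_m)(\lambda_0-\lambda_1)\Big),\tag{B.1}$$
where $B_m$ is the event that no $v\le y$ belongs to $K_{w_m(v)}$.

Fix $V$. The integral in (B.1) has mean tending to $q'\beta$. Its variance is at most $\int_0^s|\lambda_0-\lambda_1|$ times the largest integral of $|\lambda_0-\lambda_1|$ over a cell, and so tends to zero.

We claim that $1\{B_m\}\to1\{\kappa_0>s,\kappa_1>y\}$ in probability. If both $\kappa_t$ exceed $s$, the two indicators are equal. The remaining cases are these.

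- If $\kappa_0=\kappa_1\le s$, then $B_m$ fails for every schedule.
- If $\kappa_0=s<\kappa_1$, it fails because the last cell has state 0.
- If $\kappa_1=s<\kappa_0$, it fails because $K_1$ meets $(s,y]$, by Assumption 2.2(ii).
- If $\kappa_t<\min(s,\kappa_{1-t})$, then $K_t\cap(0,s)$ is infinite, so the number of cells it meets tends to infinity. The event $B_m$ requires all those cells to have state $1-t$, and the probability of this tends to zero.

This proves the claim. Since (B.1) is bounded by one,
$$\lim_m\mathbb P(Y(w_m)>y)=\mathbb E[\zeta e^{-q'\beta}].$$

The right side is the Laplace transform of the finite measure $\mathbb E[\zeta1\{\beta\in\cdot\}]$. It is finite and identified on an open cube. It therefore determines the measure: tilt at the center of the cube and use uniqueness of moment generating functions. In particular, $\mathbb E[\zeta\exp(-\sum_j(\beta_j)_+)]$ is identified.

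Dyadic averages of an integrable function converge to it in $L^1$, so $\sum_j(\beta_j)_+\to\int_0^s(\lambda_0-\lambda_1)_+$ as $k\to\infty$. Dominated convergence now identifies
$$\mathbb E\Big[1\{\kappa_0>s,\kappa_1>y\}\exp\Big(-\int_0^s\max(\lambda_0,\lambda_1)-\int_s^y\lambda_1\Big)\Big].$$
By Assumption 2.2(i), this equals $\mathbb P(Y(0)>s,Y(1)>y)$. Exchanging the states and using right-continuity gives the whole joint survival function. ∎

### Proof of Theorem 2

If $Y(0)=Y(1)$, every schedule gives that duration. Conversely, let $\bar F$ be the common survival function. Taking $s>y$ shows that $\mathbb P(Y(t)>y)=\bar F(y)$ for both $t$ and all $y<\tau$. Hence, for $h>0$ and almost every $s<\tau-h$,
$$\mathbb P\big(Y(t)>s,\ \Gamma_{1-t}\cap(s,s+h]\ne\emptyset\big)=\bar F(s)-\bar F(s+h)=\mathbb P(s<Y(t)\le s+h).\tag{B.2}$$

Integrate over $s\in(0,\tau-h)$ and divide by $h$. The right side becomes at most $\mathbb P(Y(t)<\tau)$. To bound the left side, let
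$$N_t=\#\{v\in\Gamma_{1-t}:v\le Y(t),\ v<\tau\}.$$
Each such $v$ makes the event on the left of (B.2) occur for all $s\in[v-h,v)$. Any finite collection of these intervals is disjoint and lies in $(0,\tau-h)$ once $h$ is small. Fatou's lemma yields
$$\mathbb EN_t\le\mathbb P(Y(t)<\tau),\qquad t\in\{0,1\}.\tag{B.3}$$

Suppose $\kappa_{1-t}<\kappa_t$. With positive probability given $V$ we have $Y(t)=\kappa_t$, and then $N_t=\infty$ by Assumption 2.2(ii). Thus (B.3) forces $\kappa_0=\kappa_1=:\kappa$ a.s.

Shocks that are effective in state $1-t$ arrive at rate $\lambda_{1-t}$, independently of the past, so
$$\mathbb E[N_t\mid V]=\int_0^\kappa e^{-\Lambda_t}\lambda_{1-t}+e^{-\Lambda_t(\kappa)}1\{\kappa<\tau\}.$$
The probability $\mathbb P(Y(t)<\tau\mid V)$ is the same expression with $\lambda_t$ in place of $\lambda_{1-t}$. Summing (B.3) over $t$ gives $\mathbb ER\le0$, where
$$R=\int_0^\kappa(e^{-\Lambda_0}-e^{-\Lambda_1})(\lambda_1-\lambda_0).$$

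Let $D=\Lambda_1-\Lambda_0$ and $\phi(x)=e^{-x}-1+x$, which is positive for $x\ne0$. Integration by parts gives
$$R=\int_0^\kappa e^{-\Lambda_0}\,d\phi(D)=e^{-\Lambda_0(\kappa)}\phi(D(\kappa))+\int_0^\kappa\phi(D)\,e^{-\Lambda_0}\lambda_0\ge0.$$
So $R=0$ a.s., and $D\lambda_0=0$ almost everywhere on $(0,\kappa)$. Since $R$ is symmetric in the two states, $D\lambda_1=0$ as well. Then $(D^2)'=2D(\lambda_1-\lambda_0)=0$, so $D=0$ on $[0,\kappa]$. The two states have the same first threshold crossing and, almost surely, the same effective shocks before it. Hence $Y(0)=Y(1)$ a.s. ∎

### Proof of Theorem 3

*Part 1.* If $M>s$, no exit occurs by time $s$, and the spell ends at $Y(t)$.

Let $M\le s$. If $M\in\Gamma_{a_{s,t}(M)}$, the spell ends at $M$. This always applies in case (b). Otherwise $M=Y(j)<Y(1-j)$ for $j=1-a_{s,t}(M)$. The block containing $M$ ends at some $e\le s$ with $M\le e<M+\ell$, and the state just after $e$ is $j$. By persistence, $\Gamma_j$ contains a right neighborhood of $e$. Thus $Y(a_{s,t})\le e\le s$.

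This proves (2.1). In case (a), the schedule has $\lceil s/\ell\rceil$ switches.

*Part 2.* Let $N=\lceil\tau/\ell\rceil-1$, so that $N\ell<\tau$. Choose $v_0\in(0,\tau)$ and disjoint closed intervals $E_1,\dots,E_N\subset(0,v_0)$ of length $\ell$. Independently place each $E_j$ in $\Gamma_0$ only, in $\Gamma_1$ only, or in neither, each with probability $1/3$. There are no other exit times before $v_0$. Call an individual *even* or *odd* according to the number $\nu$ of intervals placed.

An independent fair coin sets $\Gamma_0\cap[v_0,\tau]$ equal to $[v_0,\tau]$ or to $\{\tau\}$. A *concordant* individual makes the same choice for $\Gamma_1$, and a *discordant* one makes the opposite choice. In the first population, even individuals are concordant and odd ones discordant. In the second, this is reversed. We have $\Delta=0$ exactly when $\nu=0$ and the individual is concordant. So $\mathbb P(\Delta=0)$ equals $3^{-N}$ in the first population and zero in the second.

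Exits before $v_0$ have the same law in both populations. Moreover,
$$\mathbb E\big[(-1)^\nu1\{Y(w)\ge v_0\}\big]=3^{-N}\prod_{j=1}^N\big(1-1\{w\text{ is constant on }E_j\}\big).$$

A schedule with at most $N$ switches is constant on some $E_j$ or on $[v_0,\tau]$. In the first case, equal masses of even and odd individuals reach $v_0$, so reversing their roles changes nothing. In the second case, those who reach $v_0$ exit at $v_0$ or $\tau$ with equal probability, whether or not they are concordant. In both cases the laws of $Y(w)$ agree. ∎

### Proof of Corollary 1

By Theorem 3, the terms with $T=1$ contribute
$$f(Y(1))-\int_0^Mf'(Y(1)-s)\,ds=f(Y(1)-M).$$
Similarly, those with $T=0$ contribute $f(M-Y(0))$. One of the two arguments is $\Delta$ and the other is zero. ∎

### Proof of Theorem 4

Under the null, $Q$ is independent of $(S,T)$. Redrawing therefore gives the exact conditional law of the statistic.

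Under the alternative, suppose that $Q$ were independent of $(S,T)$. For $y<\tau$,
$$\mathbb P(Q>y\mid S=s,T=t)=\mathbb P(C>y)\,\mathbb P(Y(w_{s,t})>y),$$
and $\mathbb P(C>y)>0$. Applying this to rational $y$ shows that $Y(w_{s,t})$ has the same law for both $t$ and almost every $s$. This contradicts Theorem 2. Some moment in the statistic is therefore nonzero, and $KS_n^{sharp}\to\infty$ a.s.

The redrawn statistic is the supremum of a centered empirical process over a bounded Donsker class, so it is $O_{\mathbb P}(1)$. By Markov's inequality, so is its conditional quantile. ∎

### A bound for the Kaplan–Meier weights

Let $H(y)=\mathbb P(Q\ge y)$, $H^1(y)=\mathbb P(Q\le y,\delta=1)$ and $\omega(y)=G(y-)/H(y)=1/\mathbb P(C\ge y)$. With hats denoting sample analogues, put $e_n=\|\hat H-H\|+\|\hat H^1-H^1\|$. The Dvoretzky–Kiefer–Wolfowitz inequality gives $\mathbb Ee_n^2\le c/n$.

**Lemma B.1.** *If $e_n\le\varepsilon/2$, then on $(0,\tau]$ the function $\hat\omega$ is nondecreasing, $\hat\omega\le2/\varepsilon$, and $\|\hat\omega-\omega\|\le c\,e_n$, where $c$ depends only on $\varepsilon$.*

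*Proof.* At each observed time, $\hat H$ falls by at least the same proportion as $\hat G$, which gives monotonicity. The upper bound follows from $\hat H\ge\varepsilon/2$. For $A=\int dH^1/H$,
$$\hat A-A=\int\frac{d(\hat H^1-H^1)}{\hat H}+\int\Big(\frac1{\hat H}-\frac1H\Big)dH^1.$$
Since $1/\hat H$ is monotone and bounded, integration by parts gives $\|\hat A-A\|\le ce_n$. For $y<\tau$, Duhamel's equation (Gill and Johansen, 1990) reads
$$\hat G(y)-G(y)=-\int_{(0,y]}\hat G(v-)\frac{G(y)}{G(v)}\,d(\hat A-A)(v).$$
The integrand is a product of two monotone functions with values in $[0,1]$. A second integration by parts bounds the integral by $ce_n$, and the claim follows. ∎

### Proof of Theorem 5

We use three facts from van der Vaart and Wellner (1996).

- Bounded VC classes, bounded classes of monotone functions, and their products are Donsker (Sections 2.6, 2.7 and 2.10).
- Over such classes, the bootstrap empirical process has the same limit as the empirical process (Theorem 3.6.1).
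- The map $(H,H^1)\mapsto G$ is Hadamard differentiable in the supremum norm where $H$ is bounded away from zero. The delta method therefore applies to $\hat\omega$ and to its bootstrap version (Section 3.9).

Let $\varphi$ denote the fraction in (2.2). As its indices vary, it ranges over a VC class bounded by $1/\varepsilon$. By Theorem 3 and Assumption A.1,
$$P[\delta\omega(Q)\varphi]=\int_0^z\mathbb P(M>s,\ Y(t)\le y,\ \mathbf X\le\mathbf x)\,ds=I_{\pi_0}(t,z,y,\mathbf x).\tag{B.4}$$
Consequently,
$$\hat I_n-I_{\pi_0}=(P_n-P)[\delta\omega\varphi]+P[\delta(\hat\omega-\omega)\varphi]+(P_n-P)[\delta(\hat\omega-\omega)\varphi].$$
The last term is uniformly $o_{\mathbb P}(n^{-1/2})$, by Lemma B.1 and asymptotic equicontinuity. The middle term is a bounded linear map of $\hat\omega-\omega$. Thus $\sqrt n(\hat I_n-I_{\pi_0})$ is, up to $o_{\mathbb P}(1)$, a continuous linear image of the empirical process. It converges to a tight centered Gaussian $Z$. The same expansion for $\hat I_n^*-\hat I_n$ gives the same conditional limit.

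*Part 1.* Under the null, $KS_n\le\sqrt n\|\hat I_n-I_{\pi_0}\|$. Let $z_\alpha$ be the $(1-\alpha)$-quantile of $\|Z\|$. Bootstrap convergence gives $\mathbb P(c_n^*\ge z_\alpha-\eta/2)\to1$. The limiting rejection probability is therefore at most $\mathbb P(\|Z\|\ge z_\alpha+\eta/2)\le\alpha$.

*Part 3.* On the event of Lemma B.1,
$$\|\hat I_n-I_{\pi_n}\|\le\sup_\varphi|(P_n-P)[\delta\omega\varphi]|+ce_n.$$
By the maximal inequality for bounded VC classes, the right side has mean at most $c/\sqrt n$, with $c$ depending only on $\varepsilon$ and $d$. The same argument applies in the bootstrap, with $P_n$ and $\varepsilon/2$ replacing $P$ and $\varepsilon$. Hence $c_n^*=O_{\mathbb P}(1)$, while the triangle inequality gives $KS_n\to\infty$ in probability.

*Part 2.* By Part 3 and closedness of $\mathcal H$, it suffices to show that $\|I_{\pi_k}-I_{\pi_0}\|\to0$ implies $\pi_k\Rightarrow\pi_0$. The integral in (B.4) is concave in $z$. Its right derivatives therefore converge at every $s\in(0,\tau)$ that is not an atom of $M$ under $\pi_0$. Differencing in $y$ gives convergence of
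$$\pi_k\big(Y(1-t)>s,\ Y(t)>y,\ \mathbf X\le\mathbf x\big)$$
for these $s$, all $y\ge s$, all $\mathbf x$ and both $t$. This yields convergence on all rectangles with corners in a dense product set, and hence weak convergence. ∎

### Proof of Theorem 6

*Part 1.* By Corollary 1, $r(-u)+P[\delta\omega\xi_{f_u}]=\mathbb E\,r(\Delta-u)$. The integrated bias is at most
$$\mathbb E\int\big|1\{\Delta>u\}-r(\Delta-u)\big|\,du=b/2.$$

We have $|f_u|\le1$. For each individual and each $t$, the derivative in $\xi_{f_u}$ equals $1/b$ on a set of $s<M$ of length at most $b$, and vanishes otherwise. Hence
$$\mathbb E|\xi_{f_u}|\le4,\qquad \mathbb E\xi_{f_u}^2\le2(1+1/b)/\varepsilon.$$
It follows that $\mathbb E|(P_n-P)[\delta\omega\xi_{f_u}]|\le c(nb)^{-1/2}$.

On $\{e_n\le\varepsilon/2\}$, estimating $\omega$ adds at most $ce_nP_n|\xi_{f_u}|$. By Cauchy–Schwarz this has mean at most $cn^{-1/2}$. The complementary event has probability at most $c/n$, and the truncated estimator has error at most one. Integrating over $u$ bounds the risk by $b/2+c(nb)^{-1/2}\le cn^{-1/3}$.

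*Part 2.* Rescale so that $\tau=1$. Start from the law of $(Y(0),Y(1))$ with density one on $\{0<y_0<y_1<1\}$ and mass $1/2$ at $(1,1)$. Let $J$ be its joint survival function.

Take smooth nonzero functions $\chi\ge0$ and $\rho$, supported in $(0,1/4)$ and $(0,1)$ respectively. For $m=\lceil n^{1/3}\rceil$ and $\theta\in\{0,1\}^m$, put
$$k_\theta(u)=\frac{\gamma}{m^2}\sum_{j=1}^{m}\theta_j\,\rho(4mu-m-j+1),\qquad\psi_\theta(y_0,y_1)=\chi(y_0)\,k_\theta(y_1-y_0).$$
The summands of $k_\theta$ have disjoint supports in $(1/4,1/2)$.

Add $\partial^2\psi_\theta/\partial y_0\partial y_1$ to the density. For small $\gamma>0$, not depending on $m$, the result lies in $[1/2,3/2]$ on the triangle. The new joint survival function is $J+\psi_\theta$. Integrating along diagonals shows that $\mathbb P(\Delta>u)$ changes by $k_\theta'(u)\int\chi$. Thus flipping $\theta_j$ changes $F_\Delta$ only on the $j$th support, and by $c\gamma m^{-2}$ in $L^1$.

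Set $\Gamma_t=[Y(t),1]$, so that all the stated assumptions hold. For a schedule $w$, let $s(y)$ be the last untreated time up to $y$, or zero if there is none. For $y<1$ not a switch,
$$\mathbb P(Y(w)>y)=(J+\psi_\theta)(s(y),y).$$
The perturbation vanishes unless $y$ lies in a treated block $(s,e]$ with $s<1/4$ and $1/4<y-s<1/2$. Such a block contains $1/4$, so there is at most one. Flipping $\theta_j$ therefore changes the law of $Y(w)$ in only two ways.

- The density changes by $O(\gamma/m)$ on an interval of length at most $1/(4m)$. The density there is at least $(y-s)/2\ge1/8$.
- The atom at $e$ changes by $O(\gamma/m^2)$. If it changes at all, then $e-s>1/4$ and $e<3/4$. Its mass $\mathbb P(s<Y(0)\le e<Y(1))$ is then at least $1/32$.

The chi-square divergence for one spell is consequently at most $c\gamma^2m^{-3}$, whatever the schedule. By the chain rule, the Kullback–Leibler divergence for the whole experiment is at most $c\gamma^2nm^{-3}\le c\gamma^2$.

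For small $\gamma$, Pinsker's inequality puts neighboring values of $\theta$ within total variation distance $1/2$. Assouad's lemma (Tsybakov, 2009) now bounds the maximal risk below by a constant times $m\cdot\gamma m^{-2}$, which is of order $n^{-1/3}$. ∎

### Proof of Theorem 7

Call $v>0$ *settled in state $j$* if $a_{s,t}=j$ on $(v-L,v]\cap(0,\tau]$. The positive times among $s,s-2L,\dots$ are settled in state $1-t$. The positive times among $s+L,s-L,\dots$, and all times after $s+L$, are settled in state $t$.

If $Y(1-t)\le s$, the interval $[Y(1-t),Y(1-t)+2L]$ contains a time no later than $s$ that is settled in state $1-t$. The spell therefore ends by $s$. Likewise, $Y(t)\le y$ forces an exit by $y$. This gives the upper bound.

If $Y(1-t)>s+L$ and $Y(t)>y$, then $\Gamma_0\cup\Gamma_1$ does not meet $(0,s+L]$, and the spell ends at $Y(t)$. This gives the lower bound.

For the last claim, take $t=1$ and $y=s+u$, subtract each term from $\mathbb P(Y(1)>s+u)$, and integrate. The set of $s\ge0$ with $Y(0)\le s<Y(1)-u$ has length $(\Delta-u)_+$. With $Y(0)-L$ in place of $Y(0)$, its length is at most $(\Delta-u+L)_+$. ∎

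## References

Abbring, J. H. (2012), "Mixed hitting-time models," *Econometrica*, 80.

Abbring, J. H., and van den Berg, G. J. (2003), "The nonparametric identification of treatment effects in duration models," *Econometrica*, 71.

Andrews, D. W. K., and Shi, X. (2013), "Inference based on conditional moment inequalities," *Econometrica*, 81.

Brinch, C. N. (2007), "Nonparametric identification of the mixed hazards model with time-varying covariates," *Econometric Theory*, 23.

Côté, B., and Wang, R. (2026), "Probability of worthwhile effect of monotone-response treatments," arXiv:2607.14414.

Elbers, C., and Ridder, G. (1982), "True and spurious duration dependence," *Review of Economic Studies*, 49.

Fan, Y., and Park, S. S. (2010), "Sharp bounds on the distribution of treatment effects and their statistical inference," *Econometric Theory*, 26.

Gill, R. D., and Johansen, S. (1990), "A survey of product-integration with a view toward application in survival analysis," *Annals of Statistics*, 18.

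Groeneboom, P., and Wellner, J. A. (1992), *Information Bounds and Nonparametric Maximum Likelihood Estimation*, Birkhäuser.

Heckman, J. J., and Honoré, B. E. (1989), "The identifiability of the competing risks model," *Biometrika*, 76.

Heckman, J. J., and Navarro, S. (2007), "Dynamic discrete choice and dynamic treatment effects," *Journal of Econometrics*, 136.

Heckman, J. J., Smith, J., and Clements, N. (1997), "Making the most out of programme evaluations and social experiments," *Review of Economic Studies*, 64.

Imbens, G. W., and Angrist, J. D. (1994), "Identification and estimation of local average treatment effects," *Econometrica*, 62.

Nason, M., and Follmann, D. (2010), "Design and analysis of crossover trials for absorbing binary endpoints," *Biometrics*, 66.

Nutz, M., and Wang, R. (2022), "The directional optimal transport," *Annals of Applied Probability*, 32.

Osom, A., Shojaie, A., and Hudson, A. (2026), "A general nonparametric framework for testing hypotheses about function-valued parameters," arXiv:2604.20045.

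Robins, J. M., and Greenland, S. (1989), "The probability of causation under a stochastic model for individual risk," *Biometrics*, 45.

Robins, J. M., and Tsiatis, A. A. (1991), "Correcting for non-compliance in randomized trials using rank preserving structural failure time models," *Communications in Statistics – Theory and Methods*, 20.

Sant'Anna, P. H. C. (2021), "Nonparametric tests for treatment effect heterogeneity with duration outcomes," *Journal of Business & Economic Statistics*, 39.

Sianesi, B. (2004), "An evaluation of the Swedish system of active labor market programs in the 1990s," *Review of Economics and Statistics*, 86.

Stute, W. (1993), "Consistent estimation under random censorship when covariables are present," *Journal of Multivariate Analysis*, 45.

Tsybakov, A. B. (2009), *Introduction to Nonparametric Estimation*, Springer.

van den Berg, G. J. (1990), "Nonstationarity in job search theory," *Review of Economic Studies*, 57.

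van der Vaart, A. W., and Wellner, J. A. (1996), *Weak Convergence and Empirical Processes*, Springer.

Vikström, J., Ridder, G., and Weidner, M. (2018), "Bounds on treatment effects on transitions," *Journal of Econometrics*, 205.

Warga, J. (1972), *Optimal Control of Differential and Functional Equations*, Academic Press.

Wu, P., and Mao, X. (2025), "The promises of multiple experiments: Identifying joint distribution of potential outcomes," preprint.
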